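\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\chm}{\operatorname{chm}}
\newcommand{\ac}{\operatorname{ac}}
\newcommand{\cop}{\operatorname{c}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\SU}{\mathbf{SU}}
\newcommand{\U}{\mathbf U}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fr}{\mathfrak r}
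\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\Large\bfseries Representations of arbitrary abstract copolarity}
\end{center}

\begin{quote}\small
{\scshape Abstract}. A non-reduced indecomposable representation of a compact connected Lie group with abstract copolarity $k\geq1$ is shown to be the sum of a representation whose image has dimension less than $k$ and a representation of bounded cohomogeneity. We find the optimal bound for every $k$. When the minimal reduction is toric, we classify the representations of cohomogeneity different from $k+2$ and prove that copolarity and abstract copolarity agree. This extends results of Francesco Panelli and Carolin Pomrehn for $k\leq2$.
\end{quote}

\section{Introduction}

Let $\rho=(H,W)$ be a faithful orthogonal representation of a compact Lie group, and let $\chm(\rho)=\dim W/H$ be its cohomogeneity. A \emph{generalized section} is a subspace $\Sigma\subseteq W$ which contains regular points and, at each of them, contains the normal space to the orbit. The least value of $\dim\Sigma-\chm(\rho)$ is the \emph{copolarity} $\cop(\rho)$ (cf.\ \cite{GOT}). Representations with isometric orbit spaces are \emph{quotient-equivalent}. A representation $(G,V)$ for which $\dim G$ is smallest in the class of $\rho$ is said to be \emph{reduced}, or a \emph{minimal reduction} of $\rho$, and $\ac(\rho):=\dim G$ is the \emph{abstract copolarity} (cf.\ \cite{GL}). One has $\ac(\rho)\leq\cop(\rho)$, and both numbers vanish exactly for polar representations. Finally, $\rho$ is \emph{decomposable} if $W/H$ is a non-trivial metric product.

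Gorodski and Lytchak \cite[Question 1.15]{GL} ask how cohomogeneity and copolarity are related. For non-reduced irreducible representations of connected groups they prove that $\ac(\rho)=k\in\{1,\dots,6\}$ implies $\chm(\rho)=k+2$; the values $k=7,8,9$ are treated in \cite{GG}. Panelli and Pomrehn \cite{PP} replace irreducibility by indecomposability for $k\leq2$. If $k=1$, the cohomogeneity is still $3$. If $k=2$, it is $4$, unless $\rho$ is, up to orbit-equivalence, the sum of the isotropy representation of a real Grassmannian of rank $2$ and of a representation of a circle, which can be arbitrarily large \cite[Theorem 1.3]{PP}.

We show that for every $k$ the cohomogeneity can only be large because of a summand on which a small group acts. Call a point of $W$ \emph{important} if it projects to a stratum of codimension $1$ in $W/H$. Let $W_2$ be the subspace fixed by the isotropy groups of all important points, and set $W_1:=W_2^\perp$. Both subspaces are invariant, and we call the resulting decomposition $\rho=\rho_1\oplus\rho_2$ the \emph{canonical splitting}. Put
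\[
b(1)=3,\qquad b(2)=4,\qquad b(3)=6,\qquad b(k)=3k-4\quad(k\geq4).
\]

\begin{theorem}\label{main}
Let $\rho$ be a non-reduced indecomposable representation of a compact connected Lie group $H$, of abstract copolarity $k\geq1$. Then its canonical splitting satisfies
\[
\chm(\rho_1)\leq b(k),\qquad \dim\rho_2(H)\leq k-1.
\]
Both bounds are attained for every $k$, and the first one cannot be lowered by allowing other splittings which satisfy the second.
\end{theorem}

Since $b$ is increasing, the bounds also hold with $k=\cop(\rho)$. They remain optimal, because $\cop=\ac$ in our extremal examples.

To describe the case of equality, and the exceptions to the formula $\chm(\rho)=k+2$, we need the isotropy representations of the irreducible Hermitian symmetric spaces of tube type. Listed by rank $r$, they are
\[
\begin{array}{ll}
r=1: & (\U(1),\C);\\
r=2: & (\SO(2)\times\SO(n),\R^2\otimes\R^n),\quad n\geq3;\\
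r=3: & (\U(1)\cdot\mathbf E_6,\C^{27});\\
r\geq3: & (\U(r),S^2\C^r),\ (\mathbf S(\U(r)\times\U(r)),\C^r\otimes\C^{r*}),\ (\U(2r),\Lambda^2\C^{2r}).
\end{array}
\]

\begin{definition}\label{tube}
Take $(K_1,P_1),\dots,(K_l,P_l)$ from this list, of ranks $r_j$ not all equal to $1$, and let $K_j'$ be the semisimple part of $K_j$. Let $\chi_1,\dots,\chi_l$ be characters of a torus $Z$ whose differentials span a space of dimension $q<l$, and cannot be divided into two non-empty families whose spans meet only in $0$. Let $Z$ act on $P_j$ by the scalar $\chi_j$. The effectivization of
\[
(Z\times K_1'\times\dots\times K_l',\ P_1\oplus\dots\oplus P_l)
\]
is called a \emph{tube representation}.
\end{definition}

We say that a minimal reduction $(G,V)$ is \emph{toric} if $G^\circ$ is abelian. This is automatic for $k\leq2$.

\begin{theorem}\label{toric}
Let $\rho$ be as in Theorem \ref{main}, and suppose that it has a toric minimal reduction. Then either
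\begin{enumerate}
\item[(i)] $\chm(\rho)=k+2$, or
\item[(ii)] $\rho$ is orbit-equivalent to a tube representation with $l\geq q+2$.
\end{enumerate}
Conversely, every tube representation is non-reduced and indecomposable and has a toric minimal reduction. Its copolarity and abstract copolarity both equal $k=q+\sum_j(r_j-1)$, and its cohomogeneity is $k+2(l-q)$.
\end{theorem}

For $k=2$ this is \cite[Theorem 1.3]{PP}. As in that result, the representations in case (i) are not listed. The irreducible ones are classified in \cite{GL2}.

\begin{corollary}\label{extremal}
Let $\rho$ be as in Theorem \ref{main}.
\begin{enumerate}
\item[(i)] If $k=3$, then $\chm(\rho)\leq6$ or $\rho$ is orbit-equivalent to a tube representation.
\item[(ii)] If $k\geq4$, then $\chm(\rho_1)=3k-4$ if and only if $\rho$ is orbit-equivalent to a tube representation with $q=1$ and all $r_j\leq2$.
\end{enumerate}
\end{corollary}

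The next result answers a question left open after \cite[Corollary 1.4]{PP}.

\begin{theorem}\label{equal}
If a representation $\rho$ of a compact connected Lie group has a toric minimal reduction, then $\cop(\rho)=\ac(\rho)$. In particular, for connected groups, copolarity $2$ is equivalent to abstract copolarity $2$.
\end{theorem}

Besides \cite{PP}, the result closest to Theorem \ref{main} is the dimension estimate of Gorodski, Kollross and Wilking \cite{GKW}. For a connected group acting on a positively curved manifold of large enough dimension, they find fixed points of a normal subgroup containing the isotropy groups of the important points. We take from them the idea of studying this fixed set by induction on the normal subgroups. Their estimate is in terms of the connected group which acts, whereas a minimal reduction is usually disconnected. In place of their count of generating involutions we use the following inequality, proved by a trace computation in the spirit of \cite{AVE}.

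\begin{proposition}\label{casimir}
Let $R$ be a closed subgroup of a compact Lie group $G$, let $U$ be an irreducible real representation of $G$, and let $\fb\subseteq\fg$ be an $\mathrm{Ad}(G)$-irreducible ideal acting non-trivially on $U$. Then
\[
\frac{\codim U^R}{\dim U}\geq\frac12\cdot\frac{\codim\fb^R}{\dim\fb}.
\]
\end{proposition}

Partial results on reducible representations with a toric reduction appear in Panelli's thesis \cite{Pan}. We do not use them and have not compared them in detail with Section \ref{sec:toric}, which may overlap with them.

Section \ref{sec:boundary} shows that the canonical splitting is determined by the orbit space. In Section \ref{sec:lines} we bound $\dim\rho_2(H)$, and in Section \ref{sec:isotropy} we estimate the other summand. Section \ref{sec:toric} deals with toric reductions, and Section \ref{sec:proofs} completes the proofs.

\section{Decomposability and boundary}\label{sec:boundary}

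The \emph{boundary} of an orbit space is the closure of the union of its strata of codimension $1$. We shall use the following known facts.

\begin{enumerate}
\item[(F1)] Let $(H,W)$ and $(G,V)$ be quotient-equivalent. If $V/G^\circ$ has no boundary, then $\dim V\leq\dim W$; if $V/G$ has no boundary, equality holds \cite[Proposition 1.1]{GL}. Every representation is quotient-equivalent to the action of the normalizer of a principal isotropy group on the fixed space of that group. Hence a faithful representation is reduced exactly when its space has least dimension in its class, and then its principal isotropy group is trivial. This applies whenever the orbit space has no boundary.
\item[(F2)] An isometry $W/H\to V/G$ can be chosen to preserve the origins. It then preserves the regular part and the boundary, and matches the images of invariant subspaces \cite[Sections 2.2 and 5, Lemma 5.1]{GL}. Orthogonal projection to an invariant subspace $U$ induces the nearest point projection $W/H\to U/H$. So these maps, and orthogonal complements, are matched as well.
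\item[(F3)] A representation is decomposable exactly when it has the same orbits as the product of its restrictions to two non-zero complementary invariant subspaces \cite[Lemma 2.2]{PP}.
\item[(F4)] Let $(G,V)$ be a minimal reduction of a representation $\rho$ of a connected group. Then $G$ is generated by $G^\circ$ and the isotropy groups of the important points \cite[Proposition 1.2, Section 4.3]{GL}. If $\rho$ is non-polar and indecomposable, then $(G^\circ,V)$ is indecomposable \cite[Proposition 1.5]{PP}; in particular $V^{G^\circ}=0$.
\end{enumerate}

\begin{lemma}\label{split}
Let a compact connected group $L$ act on $U\oplus U'$, where $U,U'$ are non-zero and invariant. Suppose that a subalgebra $\fm\subseteq\mathfrak l$ annihilates $U'$, and that $\fm u=\mathfrak lu$ for $u$ in a dense subset of $U$. Then the representation is decomposable.
\end{lemma}

\begin{proof}
For such $u$ and any $u'\in U'$, the space $\mathfrak l(u+u')$ contains $\fm u=\mathfrak lu$, so it equals $\mathfrak lu\oplus\mathfrak lu'$. Thus $L$ and $L|_U\times L|_{U'}$ have the same orbits on a dense set. They therefore have the same continuous invariants, and so the same orbits.
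\end{proof}

\begin{lemma}\label{cylinder}
Let a compact group $H$ act on $W=U\oplus U'$, an orthogonal invariant splitting, and let $B\subseteq W$ be the preimage of the boundary. The isotropy groups of all important points act trivially on $U'$ if and only if $B+U'=B$.
\end{lemma}

\begin{proof}
The points with isotropy group exactly $H_p$ are dense in $W^{H_p}$. So $B$ is the union of the spaces $W^{H_p}$ with $p$ important, and this gives one implication.

Conversely, assume $B=B_1\times U'$ with $B_1\subseteq U$, and let $p=u+u'$ be important. Near $p$ the set $B$ is the stratum of $p$, so $B_1$ is a submanifold near $Hu$. Moving $p$ slightly in its stratum, we may assume that $Hu$ is a principal orbit of this submanifold. Put $L:=H_u$, and let $C$ be the normal space to $B_1$ in $U$ at $u$. The slice representation of $L$ at $u$ in $W$ is the sum of $C$, $U'$ and a trivial representation. Since $C$ is also the normal space to $B$ at $p$, the group $H_p=L_{u'}$ is transitive on the unit sphere of $C$. The points of $u+U'$ near $p$ lie in the stratum of $p$, so $H_p$ is a principal isotropy group of $(L,U')$.

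Suppose that $H_p$ acts non-trivially on $U'$. By (F1), $(L,U')$ has an important point $v$. The group $L_v$ is transitive on the unit sphere of the non-trivial part $C'\subseteq U'$ of its slice representation. The stabilizer of a unit vector of $C'$ is conjugate to $H_p$ in $L$, so it is transitive on the unit sphere of $C$. Hence $(C\oplus C')/L_v$ is a quadrant, and $u+c+v$ is $H$-important for small non-zero $c\in C$. But $u+c\notin B_1$, a contradiction.
\end{proof}

The condition $B+U'=B$ says that the boundary is a union of fibres of $W/H\to U/H$. With (F2) we obtain:

\begin{corollary}\label{match}
The canonical splittings of quotient-equivalent representations correspond to each other.
\end{corollary}

Unless otherwise stated, from now on $\rho=(H,W)$ is as in Theorem \ref{main}, $(G,V)$ is a minimal reduction with canonical splitting $V=V_1\oplus V_2$, and $X:=W/H=V/G$. By (F1), $X$ has boundary and $G$ has trivial principal isotropy group. Thus $V_1\neq0$ and $\dim V=\chm(\rho)+k$. By Corollary \ref{match}, $\chm(\rho_1)=\dim V_1/G$.

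\section{Horizontal lines}\label{sec:lines}

The groups $H$ and $G$ are related only through the metric of $X$. We compare them by a local version of the count of focal points along horizontal geodesics (cf.\ \cite{LT} and \cite[Section 5]{GL}).

Let $y\in W$ be regular, and identify $\nu_y:=(\fh y)^\perp$ with the tangent space of $X$. Since $H_y$ fixes $\nu_y$, for $\xi\in\nu_y$ we may define linear maps $S_\xi:\fh y\to\fh y$ and $A_\xi:\nu_y\to\fh y$ by
\begin{equation}\label{SA}
Y\xi=-S_\xi(Yy)+A_\xi^*(Yy),\qquad Y\in\fh.
\end{equation}
Here $S_\xi$ is the shape operator, which is symmetric. The map $A$ is O'Neill's tensor up to sign: $A_\xi\eta=-A_\eta\xi$, and $-2A_\xi\eta$ is the vertical part of the bracket of horizontal extensions of $\xi$ and $\eta$. Set
\[
O(y,\xi):=\sum_{i\geq0}S_\xi^iA_\xi(\nu_y)\subseteq\fh y.
\]
The same definitions apply to $(G,V)$.

\begin{lemma}\label{metric}
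\begin{enumerate}
\item[(i)] The spaces $\nu_{y+t\xi}$, for $t$ in any open interval close enough to $0$, span $\nu_y\oplus O(y,\xi)$.
\item[(ii)] The operators $A_\xi^*S_\xi^iA_\xi$ and the number $\dim O(y,\xi)$ depend only on the metric of $X$ and on the tangent vector $\xi$. In particular $\dim O(y,\xi)\leq k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We omit the index $\xi$. By (\ref{SA}), for small $t$ the space $\fh(y+t\xi)$ is the graph of $M_t:=tA^*(1-tS)^{-1}$. Hence $\nu_{y+t\xi}=\{\eta-M_t^*\eta:\eta\in\nu_y\}$, and expanding in powers of $t$ gives (i).

The projection of $\eta\in\nu_y$ to $\nu_{y+t\xi}$ has squared length $\langle(1+M_tM_t^*)^{-1}\eta,\eta\rangle$. This expression is the metric of $X$ in normal coordinates, at the point $t\xi$. So $X$ determines
\[
M_tM_t^*=\sum_{i\geq0}(i+1)t^{i+2}A^*S^iA.
\]
It therefore determines all inner products between the vectors $S^iA\eta$, and thus the dimension of their span. Computing this dimension in $(G,V)$, whose principal orbits have dimension $k$, gives the last claim.
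\end{proof}

\begin{proposition}\label{small}
We have $\dim\rho_2(H)\leq k-1$.
\end{proposition}

\begin{proof}
The group $K:=\ker\rho_2$ contains the isotropy groups of the important points, and hence also the principal ones. So for regular $y$,
\begin{equation}\label{kernel}
\dim\rho_2(H)=\dim\fh y-\dim\fk y.
\end{equation}

The pairs $(y,\xi)$, with $y$ regular and $\xi\in\nu_y$, form a manifold of dimension $\dim W+\dim X$. The pairs $(p,\xi)$, with $p$ over a stratum of codimension $c$ in $X$ and $\xi\perp\fh p$, form a manifold of dimension $\dim W+\dim X-c$. The line $y+\R\xi$ is normal to all the orbits it meets, and moving along it adds only one parameter. Hence, for almost all $(y,\xi)$, this line contains only regular and important points. Moreover $S_\xi$ is invertible for almost all $(y,\xi)$, since it is linear in $\xi$ and $S_y=-\mathrm{id}$.

Take such a pair, and let $D$ be the orthogonal complement of $O(y,\xi)$ in $\fh y$. It is $S_\xi$-invariant and lies in $\ker A_\xi^*$. If $Yy\in D$ is an eigenvector of $S_\xi$ with eigenvalue $\lambda$, then $Y(y+\xi/\lambda)=0$ by (\ref{SA}), so $Y\in\fk$. Thus $D\subseteq\fk y$. Now (\ref{kernel}) and Lemma \ref{metric} give $\dim\rho_2(H)\leq k$.

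Assume that equality holds. Then $D=\fk y$ for almost all pairs, so (\ref{SA}) and continuity give
\[
\fk\,\nu_y\subseteq\fk y\quad\text{for all regular }y.
\]
Fix a regular $y$, and put $D:=\fk y$ and $\Sigma:=\{z\in D^\perp:\fk z\subseteq D\}$. This subspace contains $y$. If $z\in\Sigma$ is regular, then $\fk z=D$ by (\ref{kernel}), whence $\nu_z\subseteq\Sigma$. So $\Sigma$ is a generalized section, and
\[
\dim\Sigma\geq\chm(\rho)+k=\dim D^\perp.
\]
It follows that $\Sigma=(\fk y)^\perp$ and $\fk\Sigma\perp\Sigma$, which means that $K^\circ$ acts polarly.

Let $U$ be the orthogonal complement of the fixed space of $K^\circ$. Then $U/K^\circ$ is a Weyl chamber containing no line, so its isometry group is finite. The connected group $H$ acts trivially on it, that is, $H$ and $K^\circ$ have the same orbits in $U$. We have $U\neq0$ because $\dim H>k$, and $U^\perp\supseteq W_2\neq0$ because $\dim\rho_2(H)=k\geq1$. By Lemma \ref{split}, $\rho$ is decomposable, a contradiction.
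\end{proof}

\section{Isotropy groups of important points}\label{sec:isotropy}

If $U$ is a representation of a compact group $R$, we write $U_R$ for the sum of its non-trivial irreducible components, so that $U=U^R\oplus U_R$.

\begin{proof}[Proof of Proposition \ref{casimir}]
The ideal $\fb$ acts faithfully on $U$, so $\|Y\|^2:=-\tr_U(Y^2)$ defines a $G$-invariant inner product on $\fb$. Choose an orthonormal basis $(Y_i)$ whose first $d$ elements span $\fb_R$. The operator $\Omega:=-\sum Y_i^2$ is symmetric and commutes with $G$, so it is the scalar $\dim\fb/\dim U$.

Let $P$ be the orthogonal projection to $U_R$. For $Y\in\fb$, the operator $(1-P)Y(1-P)$ does not change if $Y$ is averaged over $R$. Hence it vanishes for $Y\in\fb_R$. In the Hilbert--Schmidt norm we then have $\|Y\|^2\leq\|YP\|^2+\|PY\|^2=2\|YP\|^2$. Therefore
\[
d\leq2\sum_i\|Y_iP\|^2=2\tr(\Omega P)=2\,\frac{\dim\fb}{\dim U}\,\dim U_R.\qedhere
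\]
\end{proof}

We return to the minimal reduction $(G,V)$. In this section \emph{ideal} means $\mathrm{Ad}(G)$-invariant subspace of $\fg$. Write $\fg=\fs\oplus\fz$, with $\fs$ semisimple and $\fz$ the centre, and give an ideal $\fm$ the weight
\[
w(\fm):=3\dim(\fm\cap\fs)+4\dim(\fm\cap\fz).
\]

Let $\mathcal R$ be the set of isotropy groups of important points of $V$, and let $R=G_p\in\mathcal R$ have Lie algebra $\fr$. It acts simply transitively on the unit sphere $S^a$ of the non-trivial part $C$ of its slice representation, so $R\cong S^a$ with $a\in\{0,1,3\}$. Clearly $V_R=\fg_R\,p\oplus C$. Put $e:=2$ if $a=1$, and $e:=1$ otherwise. Since $\fr\subseteq\fg_R$ if $a=3$, and $\fr\subseteq\fg^R$ otherwise, we get the dimension formula of \cite[Section 4]{GL}:
\begin{equation}\label{formula}
\dim V_R=e+\dim\fg_R.
\end{equation}
It has the following relative version.

\begin{lemma}\label{relative}
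For every ideal $\fm$ we have $\dim(V^\fm)_R\leq e+\dim(\fg/\fm)_R$.
\end{lemma}

\begin{proof}
The orthogonal projection $\pi:V\to V^\fm$ is equivariant, so $(V^\fm)_R=\fg_R\,\pi(p)+\pi(C)$. The vector $\pi(p)$ is annihilated by $\fm+\fr$. This proves the claim if $a\leq1$, and also if $a=3$ and $\fr\cap\fm=0$. In the remaining case $a=3$ and $\fr\subseteq\fm$, so $(V^\fm)_R=0$.
\end{proof}

\begin{lemma}\label{alpha}
Let $\fb$ be an irreducible ideal with $d:=\dim\fb_R>0$. There is $\alpha>0$ with
\[
\alpha d\leq2\dim\fb,\qquad\alpha(d+e)\leq w(\fb),
\]
such that $\dim U\leq\alpha\dim U_R$ for all representations $U$ of $G$ with $U^\fb=0$.
\end{lemma}

\begin{proof}
By Proposition \ref{casimir}, $\alpha=2\dim\fb/d$ satisfies the first and the last requirement. If $\fb\subseteq\fz$, then $R$ is disconnected, so $e=1$ and $\alpha(d+e)\leq4\dim\fb$. If $\fb\subseteq\fs$, then $d\geq2$, because $\fb$ has no subalgebra of codimension $1$. In this case $\alpha(d+e)\leq3\dim\fb$ as soon as $d\geq2e$.

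Since $d$ is even when $R$ is a circle, only the case $R\cong S^1$, $d=2$ remains. Then $R$ acts non-trivially on just one simple factor $\fs_1$ of $\fb$. This factor has a subalgebra of codimension $2$, so it is $\mathfrak{su}(2)$. The ideal $\fb$ is a sum of $m$ conjugates of $\fs_1$, whence $\dim\fs_1U\geq\dim U/m$. Write a generator of $\fr$ as $Y_1+Y'$, where $0\neq Y_1\in\fs_1$ and $Y'$ commutes with $\fs_1$. The complexification of $\fs_1U$ is a sum of irreducible $\fs_1$-modules of dimension at least $2$ on which $Y'$ is scalar. On each of them $Y_1+Y'$ has simple eigenvalues. So $\dim U_R\geq\dim U/(2m)$, and $\alpha=2m$ works, since $\dim\fb=3m$ and $w(\fb)=9m$.
\end{proof}

Let $\fn$ be the span of the spaces $\fg_R+\fr$, $R\in\mathcal R$. It is an ideal, and
\begin{equation}\label{fixed}
V^\fn=V_2.
\end{equation}
Indeed, $V_2$ is $G$-invariant and each $R$ acts trivially on it, so $\fn$ annihilates it. Conversely, a connected $R$ acts trivially on $V^\fn$. If $R\cong S^0$, then $(V^\fn)_R$ has dimension at most $1$ by Lemma \ref{relative}. It is $G^\circ$-invariant, because $R$ centralizes $\fg/\fn$, and so it is zero by (F4). Note that (\ref{fixed}) implies $\fn\neq0$.

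\begin{proposition}\label{count}
We have $\dim V_1\leq w(\fn)$. If $\fn=\fg$ and both $\fs$ and $\fz$ are non-zero, then $\dim V\leq w(\fg)-2$.
\end{proposition}

\begin{proof}
Starting from $\fm=0$, we enlarge an ideal $\fm\subseteq\fn$ by steps of two kinds. We check that in each step $\codim V^\fm$ grows by no more than $w(\fm)$ does.

\emph{First kind.} Suppose that some $R\in\mathcal R$ acts non-trivially on $\fg/\fm$. Decompose a complement of $\fm$ into irreducible ideals, and let $\fb_1,\dots,\fb_h$ be those on which $R$ acts non-trivially. They lie in $\fn$. Take $d_i,\alpha_i$ from Lemma \ref{alpha}, numbered so that $\alpha_0:=0<\alpha_1\leq\dots\leq\alpha_h$. Put $\fm_i:=\fm+\fb_1+\dots+\fb_i$, let $U_i$ be the orthogonal complement of $V^{\fm_i}$ in $V^{\fm_{i-1}}$, and set $c_i:=\dim(U_i)_R$. Lemmas \ref{alpha} and \ref{relative} give
\[
\dim U_i\leq\alpha_ic_i,\qquad c_i+\dots+c_h\leq e+d_i+\dots+d_h.
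\]
Summing by parts,
\begin{equation}\label{abel}
\sum_i\dim U_i\leq\sum_i(\alpha_i-\alpha_{i-1})(c_i+\dots+c_h)\leq e\alpha_h+\sum_i\alpha_id_i\leq\sum_iw(\fb_i).
\end{equation}
We replace $\fm$ by $\fm_h$.

\emph{Second kind.} Suppose that $\fg_R\subseteq\fm$ but $\fr\not\subseteq\fm$. Then $R$ is a circle and $\fr$ is central modulo $\fm$. Let $\fm'$ be spanned by $\fm$ and the conjugates of $\fr$, and put $j:=\dim\fm'/\fm$, so that $w(\fm')=w(\fm)+4j$. Some $j$ conjugates of $\fr$ span $\fm'/\fm$. By Lemma \ref{relative} each of them annihilates a subspace of codimension at most $2$ in $V^\fm$. So $\dim V^\fm-\dim V^{\fm'}\leq2j$. We replace $\fm$ by $\fm'$.

The process stops only at $\fm=\fn$, and the first claim follows from (\ref{fixed}).

Now let $\fn=\fg$, so that $V=V_1$, and let $\fs,\fz\neq0$. We may start the process with any $R$. If $R$ is a circle with $\fr\not\subseteq\fs$, a step of the first kind for $R$ stays inside $\fs$. We can then make a step of the second kind, which saves at least $2$. If $R\cong S^0$, $\fg_R\not\subseteq\fs$ and $\dim\fg_R\geq2$, the first step saves at least $2$ in (\ref{abel}). Indeed, if $h\geq2$, then $\fb_1$ contributes only $\alpha_1d_1\leq2\dim\fb_1\leq w(\fb_1)-2$. If $h=1$, then $\fb_1\subseteq\fz$ and $d_1\geq2$, so $\alpha_1(d_1+1)\leq3\dim\fb_1\leq w(\fb_1)-2$.

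Suppose that no $R$ is of these two types. Then $\fz$ is spanned by lines of the form $\fg_R$ with $R\cong S^0$. Such an $R$ centralizes $\fs$, so $\fs$ preserves $V_R$. By (\ref{formula}) $V_R$ is a plane, hence $V_R\subseteq V^\fs$. Thus $R$, and with it $\fg_R$, acts trivially on $(V^\fs)^\perp$. So $\fz$ annihilates $(V^\fs)^\perp$, and $(G^\circ,V)$ is decomposable by Lemma \ref{split}. This contradicts (F4).
\end{proof}

\section{Toric reductions}\label{sec:toric}

In the next three statements we assume that $T:=G^\circ$ is a torus. Then $V$ is a sum of $n$ invariant planes, and $n\geq k+1$ because $T$ is not polar. For a $T$-invariant subspace $U$, let $\ft_U$ consist of the elements of $\ft$ which annihilate $U^\perp$. By (F4) and Lemma \ref{split},
\begin{equation}\label{star}
\ft_U|_U\neq\ft|_U\quad\text{if }0\neq U\neq V.
\end{equation}
In particular $\ft_U=0$ if $U$ is a plane. The following lemma extends the analysis of nice involutions in \cite[Sections 3 and 4]{PP}.

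\begin{lemma}\label{blocks}
If $n>k+1$, there is a decomposition $V=U_1\oplus\dots\oplus U_l$, with $U_j=\C^{r_j}$ and $l\geq2$, such that:
\begin{enumerate}
\item[(i)] $T$ acts on $U_j$ as the full diagonal torus, and $\ft_{U_j}$ consists of the traceless diagonal matrices in $\mathfrak u(r_j)$;
\item[(ii)] $G=T\cdot(\mathfrak S_{r_1}\times\dots\times\mathfrak S_{r_l})$, where $\mathfrak S_{r_j}$ permutes the coordinates of $U_j$;
\item[(iii)] $V_1$ is the sum of the $U_j$ with $r_j\geq2$, and $\fn=\bigoplus_j\ft_{U_j}\neq\ft$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R\in\mathcal R$. If $R$ were a circle, $V_R$ would be a plane by (\ref{formula}), against (\ref{star}). So $R=\{1,\omega\}$ and $\dim V_R=d+1$, where $d:=\dim\ft_R$. We have $d\geq1$, as $T$ preserves no line.

Let $U$ be the orthogonal complement of the fixed space of $\ft_R$, and write $\dim U=2u$. A generic element of $\ft_R$ is invertible on $U$ and anticommutes with $\omega$. So $u=\dim U_R\leq d+1<n$, and $U\neq V$. Since $\ft_R\subseteq\ft_U$, (\ref{star}) gives $d<\dim\ft|_U\leq u$. Hence $u=d+1$, $V_R\subseteq U$, and $T$ acts on $U$ as a maximal torus of $\SO(U)$.

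It follows that $\omega$ permutes the $u$ weight planes of $U$. It acts on $\ft|_U=\R^u$ as a signed permutation with $(-1)$-eigenspace $\ft_R$. Suppose it preserved one of the planes. With sign $+$, $\ft_R$ would annihilate that plane, against the definition of $U$. With sign $-$, $\ft_R$ would contain the rotations of that plane alone, against (\ref{star}). So no plane is preserved, and $u/2=d=u-1$. Thus $\omega$ interchanges two planes, which are isotypical components of $T$, and is the identity on their complement.

Decompose $V$ into invariant planes, and join two of them by an edge if some such $\omega$ interchanges them. Let the $U_j$ be the sums over the connected components of this graph. Identify the planes of $U_j$ with $\C$ so that involutions chosen along a spanning tree are complex linear. Their lines $\ft_R$ span the traceless diagonal matrices. By (\ref{star}), applied to a plane, $\ft_{U_j}$ is no larger. Hence every $\omega$ which moves $U_j$ is complex linear, since an antilinear one would have $\ft_R=\R(i,i)$. So $\omega$ has the form $(z,z')\mapsto(\mu z',\bar\mu z)$, and it is a transposition modulo $T$. With (F4) this proves (ii). If $l$ were $1$, we would have $\ft=\ft_{U_1}$ and $n=k+1$. So $l\geq2$, and (\ref{star}) gives (i). Statement (iii) follows.
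\end{proof}

\begin{proposition}\label{recognition}
If $n>k+1$, then $\rho$ is orbit-equivalent to a tube representation with ranks $r_1,\dots,r_l$. The space $W_1$ is the sum of the irreducible components of cohomogeneity at least $2$.
\end{proposition}

\begin{proof}
Suppose that a compact connected group acts transitively on a manifold $M$. The orbits of its semisimple part have finite fundamental group, and they are the fibres of a bundle $M\to(S^1)^\beta$. So their codimension $\beta=\beta(M)$ is the torsion-free rank of $\pi_1(M)$, and does not depend on the group.

Let $P_j\subseteq W$ correspond to $U_j$ under (F2). By Lemma \ref{blocks}, $(H,P_j)$ is irreducible and polar, of cohomogeneity $r_j$. The claim on $W_1$ follows from Corollary \ref{match}.

Let $x=\sum x_j\in V$ have non-zero coordinates of pairwise distinct moduli, and let $y=\sum y_j\in W$ lie over the same point of $X$. Such $y$ are dense in $W$. Put $M_j:=Hy_j$ and $M:=\prod M_j\subseteq W$. By (F2), $M/H$ and $(\prod Gx_j)/G$ are the same fibre of $X\to\prod U_j/G$. By Lemma \ref{blocks}, this fibre consists of regular points and is homeomorphic to the torus $(S^1)^n/T$. So $M$ is a bundle over a torus with fibre $Hy$, and the homotopy sequence gives $\beta(M)-\beta(Hy)=\dim M-\dim Hy$. For the semisimple part $H_s$ of $H$ we obtain
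\[
\dim H_sy=\dim Hy-\beta(Hy)=\sum_j\bigl(\dim M_j-\beta(M_j)\bigr)=\sum_j\dim H_sy_j.
\]
Therefore
\begin{equation}\label{product}
H_sy=H_sy_1\times\dots\times H_sy_l.
\end{equation}

In the same way, the splitting $V=U_j\oplus U_j^\perp$ identifies $M_j/H_{y-y_j}$ with $Gx_j/G_{x-x_j}$, which is a circle by Lemma \ref{blocks}. All the points involved are regular, so $M_j$ fibres over a circle and $\beta(M_j)\geq1$.

Let $K_j\subseteq\SO(P_j)$ be the largest connected group with the same orbits as $H|_{P_j}$. It acts as the isotropy group of an irreducible symmetric space of rank $r_j$ (cf.\ \cite{Dad} and \cite[Proposition 4.3.9]{BCO}). Since $\beta(M_j)\geq1$, its semisimple part $K_j'$ is not transitive on principal orbits. This property characterizes the Hermitian spaces of tube type (cf.\ \cite{EH} and \cite[Example 1.10]{GL}). The orbits $H_sy_j\subseteq K_j'y_j$ both have codimension $\beta(M_j)$ in $M_j$, so they coincide.

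Let $J$ be the complex structure of $P_j$, and let $Y$ be central in $\fh$. The operator $YJ$ is symmetric and commutes with $H$, so it is a real scalar. Hence $Z:=Z(H)^\circ$ acts on $P_j$ by a character $\chi_j$. By (\ref{product}), $H$ has the same orbits as $Z\times\prod K_j'$ on a dense set, and so everywhere. Since $\rho$ is indecomposable, Lemma \ref{split} shows that the $d\chi_j$ cannot be divided as in Definition \ref{tube}. As $l\geq2$, this forces $q<l$. Finally, some $r_j$ is at least $2$ because $V_1\neq0$.
\end{proof}

\begin{proposition}\label{section}
If $n=k+1$, then $\cop(\rho)=k$.
\end{proposition}

The proof uses a simple observation.

\begin{remark}\label{open}
Suppose that a subspace $\Sigma\subseteq W$ contains a regular point, and that $\Sigma^\perp\subseteq\fh z$ for all $z$ in a non-empty open subset of $\Sigma$. Then $\Sigma$ is a generalized section. Indeed, the condition that $\dim(\fh z+\Sigma^\perp)$ be at most the principal orbit dimension is given by polynomial equations, so it holds on all of $\Sigma$.
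\end{remark}

\begin{proof}[Proof of Proposition \ref{section}]
We have $V=\C^{k+1}$, and $\ft$ is a hyperplane $\sum a_st_s=0$ in the Lie algebra of the diagonal torus. By (\ref{star}), all $a_s$ are non-zero. Let $x=\sum x_se_s$ be regular with all $x_s\neq0$. Then $\nu_x=F\oplus\R\eta$, where $F$ is the real span of the vectors $x_se_s$ and $\eta=\sum ia_s|x_s|^{-2}x_se_s$. For $0\neq Y\in\ft$ we have $YF\perp F$ and $0\neq Y\eta\in F$. So $A$ vanishes on $F\times F$, and $A_\eta$ has rank $k$.

By Lemma \ref{metric}(ii), these two properties also hold at the corresponding points $y$, which form an open subset of $W$. As $A$ is skew-symmetric, all its values at $y$ lie in the $k$-dimensional space $\mathcal A_y:=A_\eta(\nu_y)$. Put
\[
\varphi(y):=\nu_y\oplus\mathcal A_y.
\]
This defines a smooth map to a Grassmannian.

For generic $\xi\in\nu_y$ the map $A_\xi$ has rank $k$, so $O(y,\xi)=\mathcal A_y$ by Lemma \ref{metric}(ii). The same is true at $y+t\xi$ for small $t$, and Lemma \ref{metric}(i) gives $\varphi(y+t\xi)=\varphi(y)$. Thus $d\varphi$ vanishes on all horizontal vector fields, and therefore on their brackets. That is, $d\varphi_y$ vanishes on $\varphi(y)$.

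Fix $y$, put $\Sigma:=\varphi(y)$, and let $v\in\Sigma$ be small. Consider the vector field whose value at $z$ is the projection of $v$ to $\varphi(z)$. Along its integral curves $\varphi$ is constant, so the one starting at $y$ is $t\mapsto y+tv$. Since $y\in\Sigma$, we get $\nu_z\subseteq\varphi(z)=\Sigma$ for all $z\in\Sigma$ near $y$. By Remark \ref{open}, $\Sigma$ is a generalized section, and its dimension is $\chm(\rho)+k$.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{toric}]
We begin with the converse, so let $(H,W)$ be a tube representation. The complex span $\Sigma_j=\C^{r_j}$ of a section of $(K_j,P_j)$ is a generalized section for $K_j'$. The group $N_j$ induced on it by its normalizer in $K_j'$ satisfies $\Sigma_j/N_j=P_j/K_j'$, and $N_j^\circ$ is the diagonal torus of $\SU(r_j)$. For $r_j\geq3$ this is \cite[Example 1.10]{GL}; see also \cite{GOT}. For $r_j=2$ it is the reduction of $(\SO(n),\R^n\oplus\R^n)$ to $(\mathbf O(2),\R^2\oplus\R^2)$, and for $r_j=1$ it is trivial. Hence $W/H=\Sigma/G$, where $\Sigma:=\bigoplus\Sigma_j$ and $G$ is the image of $Z\times\prod N_j$. By Remark \ref{open}, $\Sigma$ is a generalized section for $H$.

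Let $\theta_{js}$, $1\leq s\leq r_j$, be the weights of the torus $T=G^\circ$ on $\Sigma$. They are non-zero. A relation $\sum a_{js}\theta_{js}=0$ holds exactly when $a_{js}=a_j$ is independent of $s$ and $\sum r_ja_j\,d\chi_j=0$. So
\[
\dim T=\sum r_j-(l-q)=k,\qquad\dim\Sigma/G=2\sum r_j-k=k+2(l-q).
\]
Each $d\chi_j$ lies in the span of the others, so there is a relation with all coefficients non-zero. Thus no circle in $T$ fixes a subspace of codimension $2$. Since $T$ contains no reflection either, (\ref{formula}) applied to $T$ shows that $\Sigma/T$ has no boundary. By (F1), $(G,\Sigma)$ is reduced. So copolarity and abstract copolarity both equal $k$, and $(H,W)$ is non-reduced because $\Sigma\neq W$.

If $\Sigma/G$ were a product, then by (F3) and a count of orbit dimensions the weights would fall into two non-empty families with independent spans. Every relation would then split into two relations. Applied to a relation with all coefficients non-zero, this shows that the weights of each $\Sigma_j$ lie in a single family. So the $d\chi_j$ would be divided in the way excluded by Definition \ref{tube}.

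For the first part of the theorem, note that $\chm(\rho)=2n-k$. If $n=k+1$, we are in case (i). Otherwise Proposition \ref{recognition} applies, and the formula just proved gives $l\geq q+2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The bound on $\rho_2$ is Proposition \ref{small}. For $\rho_1$ we distinguish two cases.

Suppose that $\fn\neq\fg$. For regular $x=x_1+x_2\in V_1\oplus V_2$, the space $\fn x_1=\fn x$ has dimension $\dim\fn$. If the principal $G$-orbits in $V_1$ had this dimension, Lemma \ref{split} and (F4) would give $V_2=0$, and then $\dim\fn=k$. So they are larger, and Proposition \ref{count} yields
\begin{equation}\label{proper}
\chm(\rho_1)\leq\dim V_1-\dim\fn-1\leq3\dim\fn-1\leq3k-4.
\end{equation}

Suppose that $\fn=\fg$, so that $\rho=\rho_1$. Lemma \ref{blocks}(iii) and Proposition \ref{count} give
\begin{equation}\label{full}
\chm(\rho)\leq
\begin{cases}
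k+2&\text{if }\fs=0,\\
2k&\text{if }\fz=0\quad(\text{so that }k=3\text{ or }k\geq6),\\
3k-5&\text{otherwise.}
\end{cases}
\end{equation}
In the last line we used $w(\fg)=4k-\dim\fs\leq4k-3$. In all cases $\chm(\rho_1)\leq b(k)$.

To see that this is optimal, consider the following representations:
\[
\begin{array}{ll}
k=1:&(\SO(3),\R^3\oplus\R^3),\\
k=2:&(\SU(3),S^2\C^3),\\
k=3:&(\SO(4),\R^4\oplus\R^4\oplus\R^4),\\
k\geq4:&(\SO(2)\times\SO(k)^{k-1},\ (\R^2\otimes\R^k)^{\oplus(k-1)}).
\end{array}
\]
For $k\neq3$ these are tube representations, and Theorem \ref{toric} gives $\cop=\ac=k$ and $\chm=b(k)$. The representation for $k=3$ has cohomogeneity $6$. It is indecomposable, since the summands of any invariant splitting have cohomogeneities $1$ and $3$. It reduces to $\mathbf O(3)$ acting on the generalized section $\R^3\oplus\R^3\oplus\R^3$. There every non-trivial element of $\SO(3)$ has a fixed space of codimension $6$, so by (\ref{formula}) the quotient by $\SO(3)$ has no boundary. Hence $\cop=\ac=3$ by (F1). In all four cases the group induced on any non-zero invariant subspace has dimension at least $k$. So every splitting with $\dim\rho_2(H)\leq k-1$ has $\rho_1=\rho$.

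The second bound is trivially attained for $k=1$. For $k\geq2$ take a tube representation with $q=k-1$, $l=k+1$, ranks $2,1,\dots,1$ and characters in general position. By Proposition \ref{recognition}, $W_2$ is the sum of the summands of rank $1$, so $\dim\rho_2(H)=k-1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{extremal}]
If $k=3$ and $\fg$ is not abelian, then $\fg$ is simple. So $\fn=\fg$, and $\chm(\rho)\leq6$ by (\ref{full}). If $\fg$ is abelian, we apply Theorem \ref{toric}.

Let $k\geq4$ and $\chm(\rho_1)=3k-4$. The bounds in (\ref{full}) are smaller than this, so equality holds throughout (\ref{proper}). Thus $\dim\fn=k-1$ and $\dim V_1=4\dim\fn$. By Proposition \ref{count}, $\fn\subseteq\fz$, and so $\fg$ is abelian. Since $\chm(\rho)>k+2$, Lemma \ref{blocks} and Proposition \ref{recognition} apply. The equality $\sum_{r_j\geq2}2r_j=4\sum(r_j-1)$ forces all $r_j\leq2$, and $q=k-\dim\fn=1$.

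Conversely, such a tube representation has $k-1\geq3$ summands of rank $2$. By Proposition \ref{recognition} their sum is $W_1$, and by Theorem \ref{toric} it has cohomogeneity $k+2(k-2)=3k-4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equal}]
Let $(G,V)$ be a toric minimal reduction of $\rho=(H,W)$. We show by induction on $\dim W$ that $\rho$ has a generalized section of dimension $\dim V$. This is clear if $\rho$ is polar or reduced. If $\rho$ is neither, and is indecomposable, it follows from Proposition \ref{section} and Theorem \ref{toric}.

Otherwise, by (F3), $\rho$ has the same orbits as a product of subrepresentations on $W'$ and $W''$. Let $V=V'\oplus V''$ be the corresponding splitting. The space $V'$ has least dimension in its quotient-equivalence class, since the product of a smaller representation with $(G,V'')$ would contradict the minimality of $\dim V$. The same holds for $V''$. So both factors have toric minimal reductions. By induction they have generalized sections of dimensions $\dim V'$ and $\dim V''$, and the sum of these is the required section.

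Finally, if $\cop(\rho)=2$ or $\ac(\rho)=2$, then a minimal reduction has $\dim G\leq2$ and is therefore toric.
\end{proof}

\end{document}
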